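# Frozen Eigenvalues of the Frobenius-Perron Operator for the Strongly Kicked Top

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber, Haake, Braun, Manderfeld and Šeba observed numerically that some eigenvalues of the Frobenius-Perron operator of the kicked top, truncated to spherical harmonics of degree at most $l_{\max}$, stop moving as $l_{\max}$ grows. We prove such freezing at large torsion $\tau$, whether or not the top has elliptic islands, and find the frozen eigenvalues in closed form. Throughout the range $l_{\max}\ll\tau^2$, the spectrum away from the origin approaches the Legendre values $P_l(\cos\beta_y)$ with their multiplicities, where $\beta_y$ is the angle of rotation. We also obtain the eigenfunctions and recover the same values as decay factors of correlations in the untruncated dynamics. The exponent 2 is optimal: at $l_{\max}\ge\tau^{2+\eta}$ a single island can produce a second eigenvalue that is closer to unity than any power of $1/l_{\max}$.

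## I. Introduction

A chaotic map draws a smooth density out into ever thinner filaments. An observer with limited resolution sees this as relaxation, although the Frobenius-Perron operator $\mathcal P$ that transports the density is unitary. For hyperbolic systems the relaxation rates are given by the Ruelle-Pollicott resonances [1].

For a mixed phase space, Weber et al. [2] proposed to cut the matrix of $\mathcal P$ down to finite size and to look for eigenvalues that are "frozen" with respect to the cutoff. For the kicked top they found such eigenvalues near the unit circle, where they belong to islands, and well inside it, where they roughly match rates of correlation decay. Their evidence was numerical. It left open whether freezing can be proved and over what range of resolutions it lasts.

The later convergence theory rests on uniform hyperbolicity. Smoothed discretizations of Anosov maps converge to the resonances [3,4]. Sharp Fourier truncations do so for analytic torus maps close to linear hyperbolic ones [5]. Explicit spectra [6] and certified computations [7] are available for further hyperbolic or expanding maps.

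For mixed systems there are formal expansions and numerical studies [8,9]. Closest to our work is the expansion of Khodas, Fishman and Agam [8] for the strongly kicked rotor with noise. Its leading term treats the angle as random at each kick, and the same idea suggests our limiting operator. Rigorous results for strong kicks concern mainly Lyapunov exponents, with noise for twists of the sphere [10] and for the standard map [11], and recently without noise for the latter [12]. They do not locate the spectrum of a truncated propagator.

Here we treat the model and the sharp truncation of Ref. [2] without modification. We show that at large $\tau$ the eigenvalues freeze at explicit values for resolutions up to $o(\tau^2)$. No noise is added and no value of $\tau$ is excluded. To our knowledge this is the first proof of freezing inside the unit circle for a smooth map with a mixed phase space. The range goes far beyond the resolution $l_{\max}\sim\tau$ at which the filaments made by one kick become visible, so a single kick is not close to an average over the azimuth. We show instead that the middle one of seven successive kicks is. We then determine the eigenfunctions, show that islands end the range at order $\tau^2$, and compare with correlation decay. The geometric estimates are derived in the appendices.

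## II. The kicked top and its truncated propagator

We write points of the unit sphere as $p=(x,y,z)$, with $z=\cos\theta$, azimuth $\varphi$ and area form $\omega=d\varphi\wedge dz$. Fix $\beta_y\in(0,\pi)$ and put $s=\sin\beta_y$, $c=\cos\beta_y$. The map of Ref. [2] is $M=\sigma\circ R_y$, where

$$R_y(x,y,z)=(cx+sz,\;y,\;cz-sx),\qquad \sigma(\varphi,z)=(\varphi+\alpha,\;z),\qquad \alpha=\tau z+\beta_z. \tag{1}$$

Its propagator is $\mathcal Pu=u\circ M^{-1}=SRu$. The rotation $R$ commutes with the projectors $E_l$ onto the harmonics $Y_{lm}$ of degree $l$. The kick $S$ multiplies a function of azimuthal number $m$ by $e^{-im\alpha}$.

With $L=l_{\max}$ and $\Pi=\sum_{l\le L}E_l$, the truncated propagator is

$$T=\mathcal P^{(N)}=\Pi\mathcal P\Pi,\qquad N=(L+1)^2. \tag{2}$$

It is a contraction. We write $T_0$ for its restriction to functions of mean zero.

Let $Z$ project onto the zonal harmonics $Y_{l0}$, $l\le L$. If each kick randomized the azimuth, zonal functions would evolve under $D=ZRZ$. This matrix is diagonal, with entries

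$$\lambda_l={\rm d}^l_{00}(\beta_y)=P_l(\cos\beta_y). \tag{3}$$

Bernstein's inequality $\sin\theta\,P_l(\cos\theta)^2\le 2/(\pi l)$ [13] shows that these values accumulate only at zero. Hence $\lambda_*=\max_{l\ge1}|\lambda_l|<1$.

Our small parameter is

$$\delta=\left(\frac{\max(L,\tau)}{\tau^2}\right)^{1/29}. \tag{4}$$

It tends to zero exactly when $\tau\to\infty$ and $L/\tau^2\to0$. Unless otherwise indicated, the constants in $\lesssim$ and $O(\cdot)$ depend only on $\beta_y$. Norms are those of $L^2$ and of operators on it.

## III. Frozen eigenvalues below the critical resolution

Our main result has two parts.

*For all $\tau\ge1$, all $\beta_z$ and all $L$, every eigenvalue $\zeta$ of $T$ satisfies*

$$|\zeta|^7\,\min_{l\le L}\big|\zeta-P_l(\cos\beta_y)\big|\lesssim\delta. \tag{5}$$

*Conversely, let $\lambda\ne0$ occur $n_\lambda$ times in the sequence (3), and let $L$ be at least the largest $l$ at which it occurs. Choose $r>0$ so that the disc $|\zeta-\lambda|\le2r$ contains neither zero nor another Legendre value. If $\delta$ is small enough in terms of $\beta_y,\lambda,r$, then the disc $|\zeta-\lambda|<r$ contains exactly $n_\lambda$ eigenvalues of $T$, counted with algebraic multiplicity.*

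For the angle $\beta_y=1$ of Ref. [2], the first few values are $1,\ 0.540,\ -0.062,\ -0.416,\ -0.347$.

In the proof we may assume that $\delta$ is small, since (5) is trivial otherwise. The torsion shears strongly except near the poles, so we separate two polar caps from the remaining belt. Let $\chi(z)\in[0,1]$ be smooth, equal to 1 for $\sin\theta\le\delta$ and to 0 for $\sin\theta\ge2\delta$, with $|\chi'|\lesssim\delta^{-2}$. Then

$$T=(Z+S_{\rm b}+S_{\rm c})R,\qquad S_{\rm b}=\Pi(1-\chi)S(\Pi-Z),\qquad S_{\rm c}=\Pi\chi S(\Pi-Z). \tag{6}$$

Put $K=\delta^{27}\tau$, so that $\delta^{-2}\le K\le\tau$. Among the harmonics with $l\le L$, let $Q$ project onto those with $|m|\le K$, and let $\Gamma$ project onto those with $0<|m|\le l/(\delta^2\tau)$. By (4), $\Gamma\le Q$. The appendices establish the four estimates

$$S_{\rm b}=\Gamma AQ+QA'\Gamma+O(\delta)\quad\text{with }\|A\|,\|A'\|\le1, \tag{7}$$

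$$\|S_{\rm c}RS_{\rm c}\|+\|ZRS_{\rm c}RZ\|\lesssim\delta, \tag{8}$$

$$\|QR\Gamma\|+\|\Gamma RQ\|\lesssim\delta, \tag{9}$$

$$\|QRS_{\rm c}R\Gamma\|+\|\Gamma RS_{\rm c}RQ\|\lesssim\delta. \tag{10}$$

The first says that a nonzonal density survives a kick in the belt only if it consists of fine, nearly horizontal stripes before or after the kick. The last two say that such stripes cannot pass the adjacent kick in the belt, even by a detour through a cap.

Expanding a power of $T$ gives *words*, that is, products of the letters $Z,S_{\rm b},S_{\rm c}$ separated by factors $R$. Call a word negligible if its norm is $O(\delta)$. All factors are contractions, so a word with a negligible segment is negligible. We claim the following rule.

*A word is negligible if it contains a letter other than $Z$ which has, on each side, either a $Z$ somewhere or at least three letters.*

By (8) we may assume that no two letters $S_{\rm c}$ are adjacent. Consider first a letter $S_{\rm b}$ which has, on each side, either a $Z$ or at least two letters. On each side we then meet $Z$ or $S_{\rm b}$, either at once or after a single $S_{\rm c}$. By (7), multiplying that letter by $Q$ changes it by at most $O(\delta)$. Now insert (7) for the original $S_{\rm b}$. The first term produces $QR\Gamma$ or $QRS_{\rm c}R\Gamma$ on its left. The second produces $\Gamma RQ$ or $\Gamma RS_{\rm c}RQ$ on its right. The word is negligible by (9) and (10).

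If the letter named in the rule is $S_{\rm c}$ and both its neighbours are $Z$, then (8) applies. Otherwise one neighbour is an $S_{\rm b}$ of the kind just treated. This proves the rule.

Set $U=T^3Z$ and $V=ZT^4$. The rule gives

$$T^7=UV+O(\delta),\qquad TU=UD+O(\delta),\qquad VU=D^7+O(\delta). \tag{11}$$

Indeed, the first two differences are $T^3(1-Z)T^4$ and $T^3(1-Z)TZ$. The third is a sum of words which begin and end with $Z$ and contain some other letter.

For $0<|\zeta|\le2$ at distance $d>0$ from the spectrum of $D$, define

$$G(\zeta)=\sum_{j=0}^{6}\zeta^{-j-1}T^j+\zeta^{-7}U(\zeta-D)^{-1}V.$$

Multiplying out and using (11), we obtain

$$(\zeta-T)G(\zeta)=1+\zeta^{-7}\big[UV-T^7+(UD-TU)(\zeta-D)^{-1}V\big]=1+O\!\left(\frac{\delta}{|\zeta|^7d}\right). \tag{12}$$

Thus $\zeta-T$ is invertible unless $|\zeta|^7d\lesssim\delta$, which proves (5).

To count eigenvalues we let constants depend on $\lambda$ and $r$. On the circle $|\zeta-\lambda|=r$, (12) gives $(\zeta-T)^{-1}=G(\zeta)+O(\delta)$. Let $Z_\lambda$ project onto the $Y_{l0}$ with $\lambda_l=\lambda$. Integration around the circle shows that the spectral projector of $T$ for the disc is

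$$F_\lambda=\lambda^{-7}UZ_\lambda V+O(\delta). \tag{13}$$

Its rank is at most $n_\lambda$. Otherwise its range would contain a unit vector annihilated by $Z_\lambda V$, contradicting (13). Its rank is at least $n_\lambda$, because (11) and (13) give $Z_\lambda VF_\lambda UZ_\lambda=\lambda^7Z_\lambda+O(\delta)$. This completes the proof.

## IV. Eigenfunctions and relaxation at finite resolution

If $\lambda_l\ne0$ occurs only once in (3), then (13) identifies the eigenfunction. With a suitable normalization, and with constants depending on $l$,

$$\psi_l=T^3Y_{l0}+O(\delta),\qquad Z\psi_l=\lambda_l^3\,Y_{l0}+O(\delta). \tag{14}$$

The second equation follows from the rule for words. These eigenfunctions keep a fixed overlap with a smooth harmonic. They are therefore extended over the sphere, unlike the localized ones displayed in Ref. [2].

We also control powers of the nonnormal matrix $T$. Iterating (11) gives $T^{n+7}=UD^nV+O((n+1)\delta)$. Since $V$ preserves the mean,

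$$\|T_0^{\,n+7}\|\le\lambda_*^{\,n}+O\big((n+1)\delta\big). \tag{15}$$

For $L\ll\tau^2$, every resolved density thus relaxes to a given accuracy in a number of steps independent of $L$ and $\tau$.

## V. Islands above the critical resolution

We now show that the restriction $L\ll\tau^2$ comes from the dynamics.

*For every sufficiently large $\tau$ there is a $\beta_z$ with the following property. For all $k,L\ge1$, some unit vector $u$ of mean zero in the range of $\Pi$ satisfies*

$$\|Tu-u\|\le C_k\,(\tau^2/L)^k, \tag{16}$$

*where $C_k$ depends only on $k$ and $\beta_y$. For any prescribed $\beta_z$, the same holds along a sequence $\tau\to\infty$.*

We rescale to a Hénon map, as Duarte did for the standard map [14]. Put $z_*=\cos(\beta_y/2)$ and

$$\varphi=\pi+\frac{\xi_1}{\tau},\qquad z=z_*+\frac{\xi_2}{\tau^2},\qquad \tau z_*+\beta_z\equiv\pi+\frac a\tau\pmod{2\pi}. \tag{17}$$

Expansion of (1), with $b=\frac12 s\sin(\beta_y/2)$, gives

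$$\xi_2'=-\xi_2-b\xi_1^2+O(\tau^{-2}),\qquad \xi_1'=a-\xi_1+\xi_2'+O(\tau^{-2}). \tag{18}$$

On bounded sets this map is analytic in $\xi$, $a$ and $\tau^{-2}$.

Fix a Diophantine number $\nu/2\pi$. We ask for a fixed point with multipliers $e^{\pm i\nu}$. At $\tau=\infty$ the conditions are

$$-2-2b\xi_1=2\cos\nu,\qquad 2\xi_2=-b\xi_1^2,\qquad a=2\xi_1-\xi_2.$$

This system is triangular and nondegenerate. The implicit function theorem therefore supplies a solution for all large $\tau$, with $a(\tau)$ continuous and bounded. The last condition in (17) can be met by choosing $\beta_z$, or by choosing a sequence of $\tau$. The fixed point is surrounded by an island [15].

For every even $n$, the Birkhoff normal form [16] provides a polynomial $I$ in the displacement $\hat\xi$ from the fixed point. It begins with a positive definite quadratic form and satisfies $I\circ M-I=O(|\hat\xi|^{n+2})$. All bounds are uniform in $\tau$, because $\nu$ is fixed and the maps (18) form a compact family.

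Take a smooth bump function $\psi$ with $\psi(0)=1$. For small $r$, define $F=\psi(I/r^2)$ near the fixed point and $F=0$ elsewhere. This function is supported in $|\hat\xi|\lesssim r$, and its derivatives of order $j$ on the sphere are $O((\tau^2/r)^j)$. With constants depending on $n$, it follows that

$$\|\mathcal PF-F\|\lesssim r^n\|F\|,\qquad \|(1-\Pi)F\|\le L^{-n}\|\Delta^{n/2}F\|\lesssim\Big(\frac{\tau^2}{rL}\Big)^n\|F\|.$$

Choose $r=(\tau^2/L)^{1/2}$ and $n=2k$. We may assume that $r$ is small, since (16) is trivial otherwise. The support of $F$ has small area, so its constant component has norm at most $\|F\|/2$. Subtracting that component from $\Pi F$ and normalizing proves (16).

It follows that $\|T_0^{\,n}\|\to1$ for every fixed $n$ whenever $L/\tau^2\to\infty$. The scale $\tau^2$ is thus exactly the threshold for the relaxation (15).

We can also pass from (16) to a true eigenvalue. Davies and Simon [17] proved that an $n\times n$ contraction $B$ obeys

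$$\|(\zeta-B)^{-1}\|\le\frac{\cot(\pi/4n)}{{\rm dist}(\zeta,{\rm spec}\,B)}\qquad(|\zeta|=1,\ \zeta\notin{\rm spec}\,B).$$

Applied to $T_0$, this costs only a factor $O(L^2)$. For the parameters above, and for any $\eta>0$ and $k$, we get

$${\rm dist}(1,{\rm spec}\,T_0)\le C_{k,\eta}\,L^{-k}\qquad\text{if }L\ge\tau^{2+\eta}. \tag{19}$$

The eigenvalue count of Sec. III therefore fails if the exponent 2 is raised.

The same argument works without rescaling at any fixed $\tau$. For an elliptic orbit of period $n_0$ with irrational rotation number, build $F$ from $M^{n_0}$ and use $\sum_{j<n_0}\zeta^{-j}\mathcal P^jF$ with $\zeta^{n_0}=1$. Then $T$ has an eigenvalue within $O(L^{-k})$ of each $n_0$th root of unity, with constants depending on the orbit and on $k$. This proves that such orbits produce the nearly unimodular families described in Ref. [2].

## VI. Frozen eigenvalues versus correlation decay

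The Legendre values also govern the untruncated dynamics.

*For fixed $n$, $l$ and $g\in L^2$, uniformly in $\beta_z$,*

$$\lim_{\tau\to\infty}\langle g,\mathcal P^nY_{l0}\rangle=P_l(\cos\beta_y)^n\,\langle g,Y_{l0}\rangle. \tag{20}$$

We use the equidistribution of nearly horizontal curves, a method familiar from the standard map [18]. By density we may take $g$ continuous. Let $g_0(z)$ be its azimuthal average, and define

$$(\mathcal DF)(z)=\frac1{2\pi}\int_0^{2\pi}F\big(cz-s\sqrt{1-z^2}\cos\varphi\big)\,d\varphi.$$

By the addition theorem, $\mathcal DP_l=\lambda_lP_l$. It therefore suffices to prove

$$\frac1{2\pi}\int_0^{2\pi}g\big(M^n(\varphi,h_\tau(\varphi))\big)\,d\varphi\longrightarrow(\mathcal D^ng_0)(z_0) \tag{21}$$

whenever $\tau\to\infty$, with arbitrary $\beta_z$, and $h_\tau$ tends in $C^2[0,2\pi]$ to a constant $z_0\in(-1,1)$. Taking $h_\tau=z_0$ and integrating against $Y_{l0}$ then gives (20).

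The case $n=0$ is clear. Assume (21) for $n$. Since it holds for arbitrary sequences, it is locally uniform in $z_0$. After the rotation $R_y$, the curve converges in $C^2$ to a tilted circle. Remove small neighbourhoods of the two extrema of its height. The rest avoids the poles, and its azimuth $\Phi(\varphi)$ after the kick satisfies $|\Phi'|\gtrsim\tau$ and $|\Phi''|\lesssim\tau$. Here the constants also depend on $z_0$ and on the removed set.

Cut this part at the points where $\Phi\in2\pi\mathbb Z$, discarding end pieces of length $O(1/\tau)$. On each remaining piece, $\Phi'$ is constant up to a factor $1+O(1/\tau)$. Its image is a graph over a full turn, with slope $O(\tau^{-1})$ and second derivative $O(\tau^{-2})$. Applying (21) to each piece gives a Riemann sum for $\mathcal D^{n+1}g_0(z_0)$ with the removed set omitted. Shrinking that set completes the induction.

## VII. Conclusions

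For the strongly kicked top, the truncation method of Ref. [2] yields the eigenvalues $P_l(\cos\beta_y)$, and no others away from zero, throughout $l_{\max}\ll\tau^2$. These numbers are the limiting decay factors of correlations. No higher power of $\tau$ works for all parameters.

The results are asymptotic in $\tau$, and the exponent $1/29$ has not been optimized. They give no numerical bound at $\tau\approx10$, and they do not assert that the resolvent has poles at fixed $\tau$. Equation (5) does show that eigenvalues bounded away from the real axis, like the quartets and sextets of Ref. [2], require $l_{\max}\gtrsim\tau^2$ when $\tau$ is large. The spectrum at that critical scale, and its relation to the cycle expansion, remain open.

## Appendix A: The kick in the belt and in the caps

We first derive (7). The operator $S_{\rm b}$ conserves $m$ and so commutes with $Q$. Hence

$$S_{\rm b}=\Gamma S_{\rm b}Q+Q(1-\Gamma)S_{\rm b}\Gamma+(1-\Gamma)S_{\rm b}(1-\Gamma).$$

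To bound the last term, fix $m\ne0$ and take unit vectors $u,v$ of azimuthal number $m$ and degrees below $\delta^2\tau|m|$. On the support of $1-\chi$ we have $|\partial_zu|\le|\nabla u|/\delta$, and likewise for $v$. One integration by parts in $z$ gives

$$\Big|\int e^{-im\alpha}(1-\chi)\,u\bar v\Big|\lesssim\frac{\delta^{-2}+\delta^{-1}\cdot\delta^2\tau|m|}{\tau|m|}\lesssim\delta.$$

This proves (7).

Next we need the standard fact that a cap $B$ of radius $r\le1$ obeys

$$\|1_BE_l\|^2\lesssim r\qquad\text{for all }l. \tag{A1}$$

Centre the cap at a pole, so that it suffices to consider each $Y_{lm}$ separately. For $m=0$, use Bernstein's inequality. For $m\ne0$, multiplication by $z$ is a tridiagonal matrix in $l$ with zero diagonal and off-diagonal entries $\sqrt{(l^2-m^2)/(4l^2-1)}\le\frac12$. Therefore

$$\langle Y_{lm},z^{2n}Y_{lm}\rangle\le4^{-n}\binom{2n}{n}\lesssim n^{-1/2}.$$

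Taking $n=\lceil r^{-2}\rceil$ gives (A1).

The product $S_{\rm c}RS_{\rm c}$ contains the factor $\chi\Pi R\chi$. It is thus enough to bound $H=1_{B_1}\Pi1_{B_2}$ for caps of radius $O(\delta)$ centred at $p_1=\pm e_z$ and $p_2=\pm R_ye_z$. The linear function $\ell(p)=(p_1-p_2)\cdot p$ is constant up to $O(\delta)$ on each cap, so

$$|p_1-p_2|^2H=1_{B_1}[\ell,\Pi]1_{B_2}+O(\delta).$$

Multiplication by $\ell$ changes the degree by one. This gives the Christoffel-Darboux identity $[\ell,\Pi]=E_{L+1}\ell E_L-E_L\ell E_{L+1}$. Since $|p_1-p_2|\gtrsim1$, (A1) yields $\|H\|\lesssim\delta$.

Finally, a cap of radius $O(\delta)$ about $\pm R_y^{\pm1}e_z$ meets each circle of latitude in an azimuthal interval of length $O(\delta)$. Thus $\|1_{{\rm supp}\,\chi}R^{\pm1}Z\|\lesssim\delta^{1/2}$. Using this on both sides of $S_{\rm c}$ completes (8).

## Appendix B: Passage of fine stripes between kicks

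The reflection $x\mapsto-x$ conjugates $R$ and $S$ to their inverses and preserves $\Pi,Z,Q,\Gamma,\chi$. After taking adjoints, it therefore suffices to bound the first term in each of (9) and (10).

Let $t$ be the angle about the axis $R_ye_z=(s,0,c)$, and let $X=s^{-1}\partial_t$. With $c_0=c/s$,

$$Xx=-c_0y,\qquad Xy=c_0x-z,\qquad Xz=y. \tag{B1}$$

Let $u$ be a unit vector built from harmonics of degree at least $l\ge1$, with $t$-frequencies of modulus at most $\mu$, where $1\le\mu\le K$. The rotation $R$ produces such vectors from those with $|m|\le\mu$. We use two bounds.

First, suppose that a set $\mathcal E$ occupies at most a fraction $\eta$ of every $t$-interval of length $1/\mu$ on every orbit of $X$. Then

$$\int_{\mathcal E}|u|^2\lesssim\eta. \tag{B2}$$

This is the usual large-sieve argument. On each such interval, $\sup|u|^2\lesssim\mu\int|u|^2dt+\mu^{-1}\int|\partial_tu|^2dt$. Sum over a cover with bounded overlap, integrate over the orbits, and use $\|\partial_tu\|\le\mu$.

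Second, let $Y$ be a smooth area-preserving vector field and put $J=\omega(Y,X)$. Let $v$ satisfy $\|v\|\le1$ and $\|Yv\|\lesssim K$. Let $\kappa\in[0,1]$ be smooth and supported where $J\ne0$. Then

$$|\langle v,\kappa u\rangle|\lesssim\frac1l\,\sup_{{\rm supp}\,\kappa}\left(\frac{K+\mu|Y|}{|J|}+\Big|Y\frac\kappa J\Big|\right). \tag{B3}$$

To see this, let $X_1,X_2,X_3$ generate the rotations about the coordinate axes and put $w_j=X_j\Delta^{-1}u$. Then $u=\sum_jX_jw_j$ and $\|w_j\|\le1/l$. Each $X_j$ changes the $t$-frequency by at most one, so $\|Xw_j\|\lesssim\mu/l$. Now substitute

$$J\,X_j=\omega(Y,X_j)\,X+\omega(X_j,X)\,Y$$

and integrate the term containing $Yw_j$ by parts. This gives (B3).

Below, $\kappa_0\in[0,1]$ is a fixed smooth function equal to 0 on $[-1,1]$ and to 1 outside $[-2,2]$.

**Direct passage.** All operators in (9) conserve the degree, so we may fix $l$ and set $\mu=l/(\delta^2\tau)$. Only $\mu\ge1$ contributes. Take unit vectors $u\in{\rm Ran}\,(R\Gamma E_l)$ and $v\in{\rm Ran}\,Q$. Choose $Y=\partial_\varphi$, so that $J=y$, and $\kappa=\kappa_0(\mu y/\delta^4)$. Then (B3) gives

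$$|\langle v,\kappa u\rangle|\lesssim\frac{K\mu}{l\,\delta^8}=\delta^{17}.$$

It remains to bound the mass of $u$ in the strip $|y|\le2\delta^4/\mu$. Orbits of radius $r<\delta^2$ carry mass $O(\delta^2)$ by (A1). On the others $y=r\sin t$, and (B2) applies with $\eta\lesssim\delta^2$. Hence $\|(1-\kappa)u\|\lesssim\delta$, which proves (9).

**Passage through a cap.** By (9), $\|ZR\Gamma\|\lesssim\delta$, so in (10) we may replace $S_{\rm c}$ by $\Pi\chi S\Pi$. We must then bound $\langle v,u\rangle$ for $u\in{\rm Ran}\,(R\Gamma)$ and $v=\chi\cdot(v_0\circ R_y\circ\sigma)$, where $v_0$ is a unit vector in ${\rm Ran}\,Q$.

Split $u$ into blocks with degrees $\mu/2<l/(\delta^2\tau)\le\mu$, where $\mu=2^{-j}K\ge1$ and $j\ge0$. We treat one normalized block at a time and put

$$\Omega=\tau/\mu=2^j\delta^{-27},\qquad \varepsilon=\Omega^{-2/9},\qquad \gamma=\Omega^{5/9}. \tag{B4}$$

Write the point after the kick as $(x',q,z)$, with $x'+iq=e^{i\alpha}(x+iy)$. Let $Y$ be the pullback under $\sigma$ of $s^{-1}$ times the generator of rotations about $(-s,0,c)$. Explicitly,

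$$Yx'=-c_0q,\qquad Yq=c_0x'+z,\qquad Yz=-q.$$

Then $\|Yv\|\lesssim K+\delta^{-2}\lesssim K$. Differentiation gives

$$Xx'=-(\tau y+c_0)q+z\sin\alpha,\qquad Xq=(\tau y+c_0)x'-z\cos\alpha, \tag{B5}$$

$$Y(x+iy)=i(\tau q+c_0)(x+iy)+ize^{-i\alpha},$$

$$J=X(c_0z-x')=\tau yq+c_0(y+q)-z\sin\alpha. \tag{B6}$$

Define $\varrho=(y^2+q^2)^{1/2}$, $f=J/\varrho$ and $\kappa=\kappa_0(\mu y/\varepsilon)\,\kappa_0(f/\gamma)$. On the support of $\kappa$ we have $|J|\ge\gamma\varrho$ and $\varrho\ge\varepsilon/\mu\ge1/\tau$. The formulas above show that there

$$|Y|+|Y\varrho|\lesssim\tau\varrho,\qquad |YJ|\lesssim\tau^2\varrho^2,\qquad |Y\kappa|\lesssim\frac{\mu\tau\varrho}{\varepsilon}+\frac{\tau^2\varrho}{\gamma}+\tau.$$

Inserting these bounds into (B3) yields

$$|\langle v,\kappa u\rangle|\lesssim\frac1{\delta^2\tau\mu}\left(\frac{\mu\tau}{\varepsilon\gamma}+\frac{\tau^2}{\gamma^2}\right)\lesssim\delta^{-2}\,\Omega^{-1/9}.$$

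Appendix C shows that the part of the caps where $\kappa\ne1$ satisfies the hypothesis of (B2) with $\eta\lesssim\varepsilon$. It therefore contributes $O(\varepsilon^{1/2})=O(\Omega^{-1/9})$. Summing over the blocks gives $\sum_j\delta^{-2}(2^j\delta^{-27})^{-1/9}\lesssim\delta$, which proves (10).

## Appendix C: Tangencies near the poles

We keep the notation (B4)–(B6) and work in one cap. There $|x|,|x'|\le2\delta$ and $|Xy|$ is close to one. The strip $|y|\le2\varepsilon/\mu$ thus takes up a fraction $O(\varepsilon)$ of any $t$-interval of length $1/\mu$. It remains to prove the same for

$$\mathcal E=\{|y|\ge\varepsilon/\mu,\ |f|\le2\gamma\}.$$

On this set $\tau\varrho\ge\tau|y|\ge\Omega^{7/9}\gg\gamma\gg1$. We show that the orbits of $X$ cross $\mathcal E$ quickly and not too often.

Consider the Wronskian $W=q\,XJ-J\,Xq$. From (B1) and (B6),

$$W=q(\tau q+c_0)(c_0x-z)-qy\sin\alpha-\tau zyq\cos\alpha+(z\sin\alpha-c_0y)\,Xq.$$

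Insert (B5) and use $x'\sin\alpha=q\cos\alpha-y$. In the resulting term $-z^2\sin\alpha\cos\alpha$, eliminate $z\sin\alpha$ by (B6). This gives

$$W=-\tau z\,(y^2+q^2+yq\cos\alpha)+O(\delta\tau\varrho^2+\varrho+|J|). \tag{C1}$$

The quadratic form is at least $\varrho^2/2$. Hence on $\mathcal E$ the Wronskian has a fixed sign, and $|W|\ge\tau\varrho^2/4$.

On $\mathcal E$ we also have $XJ=(\tau y+c_0)Xq+O(\tau\varrho)$. Differentiating $f=J/\varrho$ gives the two expressions

$$Xf=\big(\tau y+O(\gamma)\big)\frac{Xq}{\varrho}+O(\tau),\qquad q\,Xf=\frac W\varrho+\frac{fy\,(y\,Xq-q\,Xy)}{\varrho^2}.$$

Put $a=|y\,Xq|/\varrho$. If $a$ exceeds a suitable constant, the first expression gives $|Xf|\gtrsim\tau a$. Otherwise the last term of the second is $O(\gamma)\ll\tau\varrho$, and (C1) gives $|Xf|\gtrsim\tau$. In both cases $|Xf|\gtrsim\tau(1+a)$.

Suppose now that $\tau y^2$ exceeds a large constant. By (B6), $\tau|yq|\le1+O(\gamma\varrho)$, which forces $|q|\le|y|/2$. Since $x'^2+q^2\ge y^2$, we get $|x'|\ge|y|/2$, and (B5) gives $a\gtrsim\tau y^2$. Altogether,

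$$|Xf|\gtrsim\tau(1+\tau y^2)\qquad\text{on }\mathcal E. \tag{C2}$$

Let $I$ be an orbit arc in the cap, of $t$-length at most $\varepsilon/\mu$, on which $|y|\ge\varepsilon/\mu$. On $I$, $|y|$ is comparable to its minimum $y_I$. By (C2), $f$ is strictly monotone on each component of $\mathcal E\cap I$, and that component has length

$$O\!\left(\frac{\gamma}{\tau(1+\tau y_I^2)}\right).$$

Every component that does not contain an endpoint of $I$ contains a zero of $J$.

At the zeros of $J$ we have $q\,XJ=W$, which has a fixed sign. These zeros are therefore simple, and $q$ changes sign between consecutive ones. To count the sign changes of $q=\sin\theta\,\sin(\varphi+\alpha)$, note that

$$X(\varphi+\alpha)=\tau y+c_0-\frac{xz}{x^2+y^2}.$$

After multiplication by $x^2+y^2$, the right side is a trigonometric polynomial in $t$ of degree at most three. So $I$ splits into at most seven arcs on which $\varphi+\alpha$ is monotone. On each of them, $\varphi$ varies by at most $\pi$ because $y$ keeps its sign, and $\alpha$ varies by $O(\tau y_I\varepsilon/\mu)=O(\tau y_I^2)$. Thus $\mathcal E\cap I$ has $O(1+\tau y_I^2)$ components, of total length $O(\gamma/\tau)$.

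In any $t$-interval of length $1/\mu$, the part lying in the caps with $|y|\ge\varepsilon/\mu$ is covered by $O(1/\varepsilon)$ such arcs $I$. The fraction occupied by $\mathcal E$ is therefore

$$O\!\left(\frac{\gamma\mu}{\varepsilon\tau}\right)=O(\Omega^{-2/9})=O(\varepsilon),$$

as required.
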